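\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Couplings and common noise in oscillator networks:
local stability decides whether they synchronize, but not when}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $N$ phase oscillators on an arbitrary network, driven by a common
white noise. The coupling $K$ and the noise intensity $\sigma^2$ are small
compared to the frequency, but their ratio is arbitrary and the equations are
not averaged. If the transverse Lyapunov exponent is negative, the network
synchronizes with probability one from every initial state. Otherwise it does
so with probability zero from almost every initial state. For a symmetric
stability matrix and a fixed negative exponent, the mean synchronization time
is at most a power of $N$. When the coupling dominates, matching upper and
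lower bounds show that the worst-case power is of order $K/\sigma^2$. Without
symmetry the time can be exponential in $N$. We also determine which moments of
the phase differences scale linearly with a small detuning or independent noise.
\end{abstract}

\maketitle

Oscillators can be brought into step by acting on each other \cite{book}, or by
receiving the same random signal \cite{teramae,nakao}.
Garc\'\i a-\'Alvarez, Bahraminasab, Stefanovska and McClintock \cite{source}
put the two mechanisms together for a pair of oscillators in $n$:$m$ resonance.
They kept one harmonic, averaged over the fast phase, and solved the stationary
Fokker-Planck equation. They found that the mechanisms compete, and argued that
Lyapunov exponents fail to characterize global synchronization.

The theory was later extended to infinite, globally coupled populations
\cite{nagai,pimenova,goldobin}, again after averaging. For harmonic couplings,
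Ref.~\cite{pimenova} obtained the threshold and a mean passage time of the order
parameter. For general oscillators, Ref.~\cite{goldobin} obtained the stability
condition and the power-law tails near synchrony. On general networks there are
sufficient conditions \cite{russo,aminzare} and local results \cite{rough}.
For uncoupled copies of a system, Baxendale and Stroock \cite{baxendale} related
the global behavior to Lyapunov exponents, provided that the noise acts
nondegenerately on the direction of a perturbation. In a network this
hypothesis fails: to first order, common noise rescales the vector of phase
differences without turning it.

To our knowledge, neither an exact global criterion nor the dependence of the
synchronization time on the size has been established for general networks. In
this letter we obtain both. The couplings may be attractive, repulsive, directed
or many-body, and the response to the noise may contain any harmonics. The
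ratio of coupling to noise, which fixed the exponent of the density in
\cite{source}, turns out to control the power of $N$ in the worst-case
synchronization time.

We will first bound this time when the Lyapunov exponent is negative, and then
exclude synchronization when it is not. Next we will restore detuning and
independent noises. We will end with an example showing that the bound on the
time is optimal, up to the constant in its exponent.

Take phases $\phi_0,\dots,\phi_{N-1}$ and integers $m_i$ specifying the
resonance. The generalized phases $\theta_i=m_i\phi_i$ obey the It\=o equations
\begin{equation}\label{model}
d\theta_i=[\omega+\sigma^2f(\theta_i)+V_i(\theta)]\,dt+\sigma g(\theta_i)\,dW .
\end{equation}
Here $\sigma>0$, the functions $f$ and $g$ are smooth and $2\pi$-periodic, and
$2\pi$ is the least period of $g$. The choice $f=gg'/2$ gives Stratonovich
noise. The $V_i$ are smooth periodic functions of the phase differences, with
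$V_i(0)=0$ and
\[
\sum_j|\partial_jV_i|\le K,\qquad \sum_{j,l}|\partial_j\partial_lV_i|\le K .
\]
Throughout we assume
\begin{equation}\label{weak}
k:=K+\sigma^2\le c_0\,\omega ,
\end{equation}
with $c_0$ small. This is the regime in which phase models are derived.
Unless stated otherwise, $c_0$ and the changing positive constants $c,C$ depend
only on $f$ and $g$, and not on $N$ or the network. The tuned pair of
\cite{source}, without independent noises, has $N=2$, $f=0$, $g=\sin$ and
$\sigma=mA_1=nA_2$ in the notation of that paper.

Let $z_i=\theta_i-\theta_0\in(-\pi,\pi]$ for $i\ge1$, and $\rho=\max_i|z_i|$.
Then $|V_i|\le K\rho$. By \emph{synchronization} we mean $\rho(t)\to0$. The
synchronization time $T_r$ is the last time at which $\rho\ge r$, or zero if
there is none. Equation (\ref{model}) generates a flow of diffeomorphisms, whose
$C^2$ norms on bounded time intervals have all moments \cite{kunita}.
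In particular, the invariant set $\rho=0$ cannot be reached in finite time.
The standard martingale results used below can be found in \cite{revuz}.

We write $\Phi_t$ for the flow of a single uncoupled oscillator, and
$\mathcal L=(\omega+\sigma^2f)\partial+\frac12\sigma^2g^2\partial^2$ for its
generator. The drift never vanishes, so H\"ormander's condition holds.
Thus there is a unique stationary average $\langle\cdot\rangle$, and
$\mathcal L\chi=\langle F\rangle-F$ has a smooth solution with $\chi(0)=0$ for
each smooth $F$. Evaluating this equation at the extrema of $\chi'$ gives
$|\chi'|\le4\max|F|/\omega$. Its uniform average, denoted by a bar, gives
$\langle F\rangle-\overline F=\sigma^2\,\overline{(f-gg')\chi'}$.
From now on $\chi$ corresponds to $F=\sigma^2(f'-g'^2/2)$, so that
\[
\lambda_0:=\langle F\rangle
=-\tfrac12\sigma^2\,\overline{g'^2}+O(\sigma^4/\omega)<0 .
\]
The leading term is the exponent of \cite{teramae}. In the same way,
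$b:=\sigma(g'+g\chi')$ satisfies $|b|\le C\sigma$ and $\langle b^2\rangle>0$.

Let $J_{ij}=\partial_j(V_i-V_0)(0)$, $i,j\ge1$, be the stability matrix, and
$\mu$ the largest real part of its eigenvalues. For $\rho<\pi$,
\begin{align}
dz={}&[J+\sigma^2f'(\theta_0)]\,z\,dt+\sigma g'(\theta_0)\,z\,dW\nonumber\\
&+O(k\rho^2)\,dt+O(\sigma\rho^2)\,dW ,\label{lin}
\end{align}
with the errors bounded componentwise. The linear part is solved by
$E_te^{tJ}z(0)$, where $E_0=1$ and
$dE=E[\sigma^2f'(\theta_0)dt+\sigma g'(\theta_0)dW]$. By It\=o's lemma,
\begin{equation}\label{logE}
d[\log E+\chi(\theta_0)]=[\lambda_0+O(K\rho)]\,dt+b(\theta_0)\,dW .
\end{equation}
The transverse Lyapunov exponent is therefore $\lambda=\lambda_0+\mu$.

Suppose first that $\lambda<0$. For every $0<\kappa<-\lambda$ there are a scalar
product and a number $M$ such that
\begin{equation}\label{norm}
\rho\le\|z\|\le M\rho,\qquad (z,Jz)\le-(\lambda_0+\kappa)\|z\|^2 .
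\end{equation}
Note that $\kappa\le Ck$. If $J$ is symmetric, the Euclidean norm gives
$\kappa=-\lambda$ and $M=\sqrt N$. If $\partial_jV_i(0)$ is symmetric, as in an
undirected network, we use $\sqrt2$ times the Euclidean distance to the
diagonal, and obtain $\kappa=-\lambda$ and $M=\sqrt{2N}$.

As is usual for synchronization by noise \cite{baxendale,fgs}, we combine local
stability with the possibility of approaching the synchronous state. The point
here is to make that approach with a probability that is only polynomially small
in $N$, whatever the couplings do.

We claim that there is a constant $H$ with the following property. Fix a large
enough constant $A$, then take $c_0$ small, and put $t_*=1/(Ak)$. For each
$\alpha\in\{0,2\pi/3,4\pi/3\}$, with probability at least $e^{-Ck/\sigma^2}$,
\begin{equation}\label{squeeze}
\begin{aligned}
&H^{-1}\le\Phi_t'(x)\le H&&\text{for all $x$ and }t\le t_*,\\
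&\Phi_{t_*}'(x)\le10^{-3}&&\text{if }\operatorname{dist}(x,\alpha)\ge1/20 .
\end{aligned}
\end{equation}

To prove this, consider the vector fields $\cos(jx-\beta)\partial_x$, where
$\beta$ is arbitrary and $j\ge1$ runs over the harmonics present in $g$. These
harmonics have greatest common divisor one. The bracket of $e^{ijx}\partial_x$
and $e^{-ilx}\partial_x$ is $-i(j+l)e^{i(j-l)x}\partial_x$. By Euclid's
algorithm, the Lie algebra that the fields generate contains
$\sin(x-\alpha)\partial_x$. After a long enough time, the flow of this last
field has derivative below $10^{-4}$ at distance at least $1/20$ from $\alpha$.
By the Trotter and commutator product formulas, flows of sums and brackets are
$C^1$ limits of compositions of flows \cite{agrachev}. Hence some finite
composition of flows of the original fields has derivative below
$2\cdot10^{-4}$ there. We run it in unit time, and choose $H$ so that the first
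line of (\ref{squeeze}) holds strictly along it.

Put $s=Akt$, $\Omega=\omega/(Ak)$ and $x=\theta-\omega t$. Let $Q$ be the law
under which $\sigma W$ has drift $Ak\,v(s)$, with $v$ deterministic. Under $Q$
an uncoupled oscillator obeys
\[
dx=[v(s)g+\nu^2f](x+\Omega s)\,ds+\nu g(x+\Omega s)\,d\widetilde W_s ,
\]
where $\nu^2=\sigma^2/(Ak)\le1/A$. Take $v$ to be piecewise a constant multiple
of $\cos(j\Omega s+\beta')$. Averaging over $\Omega s$ selects the $j$th
harmonic of $g$, with any desired amplitude and phase. So, for $\nu=0$ and
$\Omega\to\infty$, we can make the flow converge to the chosen composition in
$C^1$, uniformly for $s\le1$.

The terms containing $\nu$ change this flow by $O(\nu)$ in $C^1$, in root mean
square. This follows from Gronwall's inequality for the flow and its first two
derivatives, and Sobolev's inequality. It is uniform in $\Omega$, as the bounds
on the $x$ derivatives of the coefficients are. Thus (\ref{squeeze}) has
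$Q$-probability at least $1/2$ when $A$ and $1/(Ac_0)$ are large. Girsanov's
formula gives $\E(dQ/d\Prob)^2=\exp(Ak\sigma^{-2}\int_0^1v^2ds)$. By the
Cauchy-Schwarz inequality, the true probability is at least
$\frac14e^{-CAk/\sigma^2}$. This proves the claim, since $k\ge\sigma^2$.

Now we include the couplings. The variables $x_i=\Phi_t^{-1}(\theta_i)$ satisfy
the ordinary equations $\dot x_i=V_i(\theta)/\Phi_t'(x_i)$. On the event
(\ref{squeeze}),
\[
|\dot x_i|\le H^2K\max_j\operatorname{dist}(x_j,x_0).
\]
Take $A\ge200H^2$. Up to time $t_*$ each $x_i$ then moves by at most
$\frac12(e^{2H^2/A}-1)\rho(0)\le\rho(0)/100<1/20$. Let $I_\alpha$ be the arc of
radius $1/10$ around $\alpha$. \emph{All the oscillators that start outside
$I_\alpha$ end in one arc of length $1/100$.}

Suppose that an arc of length $1/100$ contains all but $q$ oscillators. It
misses at least two of the three disjoint arcs $I_\alpha$, and one of those two
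contains at most $q/2$ oscillators. Choose that $\alpha$. If (\ref{squeeze})
occurs, the number of stray oscillators is at least halved. After
$\lceil\log_2N\rceil$ consecutive successful rounds none is left. Each further
success multiplies $\rho$ by at most $1.02\cdot10^{-3}$. The choice of $\alpha$
depends only on the present state, so the lower bounds on the probabilities
multiply. Consequently, for any initial state and any $r_2\le1/2$, we have
$\rho\le r_2$ after at most $C\log(N/r_2)$ rounds with probability at least
\begin{equation}\label{gather}
(r_2/N)^{Ck/\sigma^2}.
\end{equation}

Near synchrony we use $L=\log\|z\|+\chi(\theta_0)$. By (\ref{lin}) and
(\ref{norm}), while $M\rho\le1$ the drift of $L$ is at most $-\kappa+CkM\rho$,
and its noise coefficient is $O(\sigma)$. For $r\le1/2$ and small $c$, set
\[
p=\frac{c\kappa}{\sigma^2},\quad
r_1=\min\Big(r,\frac{c\kappa}{kM}\Big),\quad
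r_2=\frac{c\,r_1e^{-1/p}}{M}.
\]
Start with $0<\rho\le r_2$, and let $\tau$ be the first time at which
$\rho=r_1$. Until $\tau$ the drift is at most $-\kappa/2$, and
$\exp(pL+p\kappa t/4)$ is a supermartingale. If $\tau<\infty$, then
$L(\tau)-L(0)\ge1/p$. Hence $\E[e^{p\kappa\tau/4};\tau<\infty]\le1/e$, and so
\[
\Prob(\tau=\infty)\ge1/2,\qquad \E[\tau;\tau<\infty]\le C\sigma^2/\kappa^2 .
\]
On $\tau=\infty$ the martingale part of $L$ is $o(t)$, so $\rho\to0$. The bound
on the drift then gives $\limsup t^{-1}\log\rho\le-\kappa$.

Let a trial consist of the rounds leading to (\ref{gather}), followed, if they
end with $\rho\le r_2$, by waiting until $\tau$. It succeeds if $\tau=\infty$,
and otherwise a new trial begins. Put $X=NMe^{k/\kappa}/r$, so that
$\log(N/r_2)\le C\log X$. Whatever the past, a trial succeeds with probability
at least $X^{-Ck/\sigma^2}$. Its mean duration, leaving out the infinite wait
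after a success, is at most $Ck^{-1}\log X+C\sigma^2/\kappa^2\le CX^2/k$.
Summing the geometric series yields our first result. \emph{If $\lambda<0$, the
network synchronizes with probability one from every initial state, with
$\limsup t^{-1}\log\rho\le\lambda$. For $r\le1/2$,}
\begin{equation}\label{upper}
\E T_r\le\frac1k\left(\frac{NMe^{k/\kappa}}{r}\right)^{C(1+K/\sigma^2)} .
\end{equation}
For instance, attractive sine couplings on an undirected graph have $\mu\le0$.
Arbitrarily weak common noise thus removes all their twisted and other
non-synchronous states, on every graph, in a time polynomial in $N$.

We turn to $\lambda\ge0$. Here, and in the discussion of imperfections that
follows, the constants may depend on the whole system. Split $z=(u,s)$, where
$u$ belongs to the eigenvalues of $\lambda_0+J$ with nonnegative real part.
Choose $\gamma>0$ such that $\lambda_0$ and all the remaining real parts are at
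most $-4\gamma$. Choose Euclidean norms in which, under $\lambda_0+J$, $|u|$
grows at rate at least $-\gamma/8$ and $|s|$ at rate at most $-3\gamma$. We
first show that synchronization, if it occurs, is exponentially fast. The
difficulty comes from zero real parts, possibly with Jordan blocks.

Let $q=|s|^2/|u|^2$, and consider the region $q<4$, $0<\rho<r$, with $r$ small.
The scalar terms of (\ref{lin}) cancel in $q$, whose drift is therefore at most
$C\rho$. Take complex coordinates $u_1,\dots,u_d$ in which $J$ is lower
triangular, and numbers $1\le a_1<\dots<a_d\le3/2$. Define
\[
\ell=\max_j\,a_j\,[\log|u_j|+\chi(\theta_0)] .
\]
If $j$ attains the maximum, then $|u_i|\le C|u_j|^{a_j/a_i}$ for all $i$. Hence,
for some $\epsilon\in(0,1)$, both $\rho^2$ and the $|u_i|$ with $i<j$ are at
most $C\rho^{\epsilon}|u_j|$. By Tanaka's formula, $\ell$ is the sum of a
nondecreasing process and an It\=o process. The latter has drift at least
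$-C\rho^\epsilon$ and noise coefficient $a_jb(\theta_0)+O(\rho^\epsilon)$.

Solve $\mathcal L\chi_2=(\langle b^2\rangle-b^2)/2$, and put
$G=e^{p\ell}[1+p^2\chi_2(\theta_0)]$ for a small $p>0$. Since $a_j\ge1$, the
drift of $G$ is at least
\[
e^{p\ell}\,[\,p^2\langle b^2\rangle/2-Cp^3-C\rho^\epsilon\,] .
\]
Also $c\rho^{3p/2}\le e^{p\ell}\le C\rho^p$. Fix a small $p<2\epsilon/3$, and
then a small $r$. In our region $0\le G\le1$, and the drift of $G$ dominates the
errors $C\rho^\epsilon$. Thus $\ell+G$ and $G-q$ are local submartingales,
bounded above, until the region is left.

The first of them cannot tend to $-\infty$, so $\rho$ cannot tend to zero inside
the region. The second shows that, starting from $q<1$, the probability of
leaving through $q=4$ is at most $1/2$. Consider the event that $\rho<r$ after a
given time and $\rho\to0$. Its conditional probability is at most $1/2$ at any
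later time at which $q<1$. By L\'evy's zero-one law, this conditional
probability tends to one on the event. So a synchronizing trajectory with
$\rho(0)>0$ eventually has $|u|\le|s|$, almost surely. Then
$\log|s|+\chi(\theta_0)$ has drift at most $-3\gamma+C\rho$ and bounded noise
coefficient. It follows that $\rho(t)\le e^{-\gamma t}$ for large $t$.

For a given noise path, let $S_m$ be the set of initial states with
$\rho(n)\le e^{-\gamma n}$ at all integer times $n\ge m$. It remains to show
that $S_m$ has zero volume. Let $\Psi_n$ be the flow map from time $n$ to $n+1$,
let $e_n=E_{n+1}/E_n$, and let $\hat J=(\partial_jV_i(0))$ act on
$\mathbb R^N$. The matrix $D\Psi_n(\theta(n))/e_n-e^{\hat J}$ vanishes when
$\rho(n)=0$, and it is Lipschitz in mean square as a function of $\theta(n)$.
Its conditional second moment is thus at most $C\rho(n)^2$. By (\ref{logE}) and
the Borel-Cantelli lemma, a synchronizing trajectory almost surely satisfies
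\begin{gather*}
E_n=e^{\lambda_0n+o(n)},\qquad \|\Psi_n\|_{C^2}\le e^{o(n)},\\
D\Psi_n(\theta(n))=e_n\,[\,e^{\hat J}+O(n\rho(n))\,] .
\end{gather*}
By Fubini's theorem, for almost every noise path these relations hold at almost
every point of $S_m$.

Fix such a point, and let $w_n$ be the displacement of a second trajectory from
its trajectory. As long as $|w_n|\le e^{-\gamma n/2}$, we have
\[
w_{n+1}=e_n\,[\,e^{\hat J}w_n+o(1)|w_n|\,],
\]
uniformly in the second trajectory as $n\to\infty$. Split $w=(w^u,w^s)$ as
before, now using $\lambda_0+\hat J$. The diagonal lies in $w^u=0$, because
$\lambda_0\le-4\gamma$. From some time $n_0\ge m$ on, the recursion preserves
the cone $|w^s|\le|w^u|$, and there it multiplies $|w^u|$ by at least
$e_ne^{-\lambda_0-\gamma/4}$. The product of these factors is
$e^{-\gamma n/4+o(n)}$.

Any small nonzero $w_{n_0}$ in the cone therefore leads to a first time $n$ with
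$|w_n|>e^{-\gamma n/2}$. At that time $w_n$ is still small and in the cone,
which meets the diagonal only at zero. If $n_0$ is large, the second trajectory
then has $\rho\ge ce^{-\gamma n/2}-e^{-\gamma n}>e^{-\gamma n}$, so it did not
start in $S_m$. The flow up to time $n_0$ is a diffeomorphism, and the image of
$S_m$ misses a solid cone near its vertex. Our point is thus not a density point
of $S_m$, and by Lebesgue's density theorem $S_m$ has zero volume. Another use
of Fubini's theorem gives the second result. \emph{If $\lambda\ge0$, the
probability of synchronization is zero for almost every initial state.} For
$N=2$ there is no component $s$, and the first step already proves this for
every state with $\rho(0)>0$.

This accounts for the example of \cite{source}. There $\mu$ is the effective
coupling $\varepsilon_-$, and
$\lambda=\varepsilon_--\sigma^2/4+O(\sigma^4/\omega)$. The averaged density is
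proportional to $|\sin(z/2)|^{4\varepsilon_-/\sigma^2-2}$. In the window
$\sigma^2/4<\varepsilon_-<\sigma^2/2$ singled out in that paper, it has an
integrable peak, which describes repeated visits to synchrony without
convergence. A change in the shape of a density need not coincide with a change
of stability \cite{arnold}; see also \cite{pimenova}.

We now add to (\ref{model}) the terms
$\delta\,(h_i\,dt+\sum_lh_{il}\,dW_l)$. The coefficients are bounded and
non-anticipating, and the $W_l$ are finitely many independent Wiener processes,
one of which is $W$. This covers detuning, unequal intensities of the common
noise, non-resonant harmonics and independent noises. We use the moment Lyapunov
function \cite{baxendale,arnold}
\[
\Lambda(p)=\lim_{t\to\infty}t^{-1}\log\max_x\E\,\Phi_t'(x)^p .
\]
The limit exists by submultiplicativity. It is convex, vanishes at $p=0$, and by
(\ref{logE}) is at most $p\lambda_0+Cp^2\sigma^2$. For $\lambda<0$ there is
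thus a $p_*\in(0,\infty]$ such that $\Lambda(p)+p\mu$ is negative for $0<p<p_*$
and positive for $p>p_*$.

Let $0<p<p_*$, and first take $\delta=0$. By linearization, there are $t_1$ and
$r$ such that $\E\rho(t_1)^p\le\rho(0)^p/2$ whenever $\rho(0)\le r$. By
(\ref{upper}), $\E\rho(t)^p\to0$ uniformly in the initial state. Let $R_n$ be
the supremum of $\E\rho(nt_1)^p/\rho(0)^p$ over the states with $\rho(0)>0$.
Using the Markov property for $\rho(0)\le r$, and the uniform convergence for
$\rho(0)>r$, we get $R_{n+1}\le\max(R_n/2,\,o(1))$. Hence $R_n\to0$.
Fix $t_2=nt_1$ with $2^pR_n\le1/2$. Over a time $t_2$, the $p$th moment of the
deviation caused by the new terms is $O(\delta^p)$, by Gronwall's inequality.
Therefore $\E\rho(t+t_2)^p\le\frac12\E\rho(t)^p+C\delta^p$.

For $p>p_*$, take independent additive noises $\delta\,dW_i$. Suppose that the
stationary values of $\E(\rho/\delta)^p$ stay bounded along a sequence
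$\delta\to0$. Along a subsequence, $(\theta_0,z/\delta)$ then converges in law
on bounded time intervals. The limit $Z$ of $z/\delta$ solves the linear part of
(\ref{lin}), forced by $d(W_i-W_0)$. By Fatou's lemma, $\E|Z_t|^p$ is bounded in
$t$. Project $Z_t$ on a left eigenvector of $J$ whose eigenvalue has real part
$\mu$. Given $W$ and the initial data, the projection is Gaussian, with variance
$c\int_0^te^{2\mu(t-t')}(E_t/E_{t'})^2dt'$. Keeping only $t'\le1$, and
conditioning at time $1$, we find
\[
\E|Z_t|^p\ge c\,e^{p\mu t}\min_x\E\,\Phi_{t-1}'(x)^p .
\]
An uncoupled oscillator reaches any given phase within a bounded time, and with
$\Phi'\ge c$, with probability at least $c$. By the strong Markov property the
minimum is comparable to the maximum, and so it is at least
$ce^{\Lambda(p)t}$. This contradicts the boundedness.

We have obtained the third result. \emph{If $\lambda<0$ and $0<p<p_*$, then for
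every initial state}
\begin{equation}\label{moments}
\limsup_{t\to\infty}\E\rho(t)^p\le C\delta^p .
\end{equation}
\emph{For $p>p_*$ and additive independent noises, the stationary value of
$\E(\rho/\delta)^p$ diverges as $\delta\to0$.}

To compare with the averaged theories, let
$F_p=\sigma^2[pf'+p(p-1)g'^2/2]$ and $\omega\psi'=\overline{F_p}-F_p$.
The drift of $(\Phi_t')^pe^{\psi(\Phi_t)}$ is
$\overline{F_p}+O(\sigma^4/\omega)$ times its value. Hence, at fixed $p$,
$\Lambda(p)=\frac12p(p-1)\sigma^2\overline{g'^2}+O(\sigma^4/\omega)$.
As $\sigma^2/\omega\to0$ at fixed $\mu/\sigma^2$, we get
$p_*\to1-2\mu/(\sigma^2\overline{g'^2})$. With this limiting value,
$|z|^{-1-p_*}$ is the tail of the densities found in \cite{source,goldobin}.

Finally, we show that the dependence of (\ref{upper}) on $N$ and $M$ is real.
We use transient amplification closed by a nonlinear feedback. This mechanism is
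known from shear flows \cite{trefethen}, and transient amplification has been
invoked for non-normal oscillator networks \cite{muolo}. Here it must withstand
the rare bursts of noise that compress all the phases at once. The constants
again depend only on $f$ and $g$.

Assume that $K/\sigma^2$ exceeds a large constant. Choose the unit of time so
that $K=700$, which makes $\sigma$ small. Take a pacemaker, $V_0=0$, and $n+1$
more oscillators, whose phases relative to it are $x_1,\dots,x_n$ and $y$.
With $a=1/100$ and $x_0=x_{n+1}=0$, let
\begin{align}
V_j={}&100\sin(x_{j-1}-x_j)+\sin(x_{j+1}-x_j)\nonumber\\
&+71\sin x_j+\delta_{j1}[1-\cos(y-x_1)],\label{chain}\\
V_y={}&-a\sin y+e^{-an}\sum_{j=1}^n[1-\cos(x_j-y)].\nonumber
\end{align}
All these couplings are pairwise and harmonic. For large $n$, which we assume,
they obey the bounds defining $K$. The matrix $J$ consists of the entry $-a$ and
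a tridiagonal block with rows $(100,-30,1)$, whose eigenvalues are below $-10$.
So $\lambda=\lambda_0-a$ for all $n$. The norm
$\|z\|^2=y^2+\sum_j100^{n-j}x_j^2$ symmetrizes $J$, and gives (\ref{norm}) with
$\kappa=a$ and $M=10^n$.

Apart from the couplings, each relative phase $x$ receives a term
$x(\alpha\,dt+\beta\,dW)$, with $|\alpha|\le C\sigma^2$ and
$|\beta|\le C\sigma$. Call an event \emph{rare} if its conditional probability,
given the past, is at most $Ce^{-cn/\sigma^2}$. Let
$d\mathcal E=\mathcal E(\alpha\,dt+\beta\,dW)$, with coefficients of this size.
By the exponential martingale inequality, outside a rare event,
\begin{equation}\label{mult}
e^{-an}\le\mathcal E_t/\mathcal E_{t'}\le e^{an}\qquad(0\le t,t'\le3n).
\end{equation}
We will use (\ref{mult}) in the variation-of-constants formula for three scalar
processes. Their coefficients $\alpha,\beta$ are set to zero as soon as the
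assumptions under which they are defined fail.

Start with $0<y\le1/40$ and $\rho\ge1/10$, and let $\tau_y$ be the first time at
which $y=1/20$. Until then $y$ stays positive, since its source term is
nonnegative. For $p=c/\sigma^2\ge3$, the drift of $y^p$ is at most
\[
py^{p-1}(2ne^{-an}-ay/2)\le p\,(4ne^{-an}/a)^p .
\]
Thus $\Prob(\tau_y\le t)\le2^{-p}+te^{-apn/2}$, which is at most $1/4$ for
$t\le e^{apn/4}$.

Consider a stopping time before $\tau_y$ at which $\rho\ge1/10$, and reset the
clock to zero there. We claim that, outside a rare event, either
$\tau_y\le3n$, or $\rho\ge1/10$ again at some time in $[1,3n]$. Suppose that
neither happens. At time zero some $|x_j|\ge1/10$. Outside a rare event, this
phase moves by less than $1/40$ up to time $1/n$. During that time its distance
from $y$ is at least $1/40$, and the source of $y$ is at least $ce^{-an}$.
Then (\ref{mult}) gives
\begin{equation}\label{seed}
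y(t)\ge cn^{-1}e^{-2an-at}\ge e^{-6an}\qquad(1\le t\le3n).
\end{equation}

On $[1,3n]$ all the relative phases are smaller than $1/10$, so
\[
V_j=A_jx_{j-1}+B_jx_{j+1}-D_jx_j+\delta_{j1}[1-\cos(y-x_1)],
\]
with $99\le A_j\le100$, $0\le B_j\le1$ and $29\le D_j\le31$. Let
$Y=\sum_j10^{-j}\max(-x_j,0)$. No local time appears in $dY$, because the noise
coefficient of $x_j$ is $O(|x_j|)$. We obtain
\[
dY\le(10+10-29)\,Y\,dt+Y(\alpha\,dt+\beta\,dW).
\]
By (\ref{mult}), on $[n+1,3n]$ every $x_j$ is at least
$-10^ne^{-9n+an}\ge-\eta$, where $\eta=e^{-6n}$.

On this interval put $\zeta_j=x_j+2\eta\ge|x_j|$ and
$U=\sum_j2^{-j}\zeta_j<1$. Since $1-\cos(y-x_1)\ge y^2/6-x_1^2/3$, the couplings
contribute to the drift of $U$ at least
\[
\tfrac{99}2(U-2^{-n}\zeta_n)-31U-201\eta+y^2/12-x_1^2/6 .
\]
Here $x_1^2/6\le U/30$. By (\ref{seed}), $y^2\ge e^{-12an}$, which is
exponentially larger than $2^{-n}$. Hence
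\[
dU\ge(18U+e^{-13an})\,dt+U(\alpha\,dt+\beta\,dW).
\]
Using (\ref{mult}) once more, $U(3n)\ge e^{18(2n-2)-14an}>1$. This contradiction
proves the claim.

Each application of the claim advances time by between $1$ and $3n$. Apply it
$\lceil e^{cn/\sigma^2}\rceil$ times, with $c$ so small that the rare events
have total probability below $1/4$ and the total time is below $e^{apn/4}$.
In the original units,
\begin{equation}\label{lower}
\Prob\big(T_{1/10}\ge K^{-1}e^{cnK/\sigma^2}\big)\ge1/2 .
\end{equation}
The chain (\ref{chain}) has $N=n+2$. It thus needs a time $M^{cK/\sigma^2}/K$,
exponential in $N$, although $\lambda$ is negative and independent of $N$. The
initial states concerned occupy a fraction of the torus that does not vanish as
$N\to\infty$.

To make $J$ symmetric, replace $x_j$ by $100^{n-j}$ copies, arranged as level $j$
of a tree with root at level $n$ and branching number $100$. For $j>1$, the
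first term of $V_j$ becomes a sum over the $100$ children, with unit weights.
For $j<n$, the second term refers to the parent. The other terms of $V_j$ are
kept, and each term of the sum in $V_y$ is averaged over the copies. The value
of $K$ is unchanged. The tridiagonal block becomes the adjacency matrix of the
tree minus $30$. Schur's test with the weight $10^j$ on level $j$ bounds the
norm of the adjacency matrix by $20$, so $\lambda$ is also unchanged.

Copies that start equal stay equal and obey (\ref{chain}). Therefore
(\ref{lower}) holds with at most $100^n$ oscillators. Any larger size is reached
by adding oscillators coupled only to the pacemaker, through $-a\sin x$.

Let $T_{\max}(N)$ be the supremum of $\E T_{1/10}$ over all initial states, and
over all networks of size $N$ with coupling bound $K$, symmetric $J$ and
$\lambda\le-10^{-5}K$. Combining (\ref{upper}) and (\ref{lower}) gives the
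fourth result. \emph{For $K\ge C\sigma^2$ and all large $N$,}
\begin{equation}\label{main}
N^{cK/\sigma^2}\le K\,T_{\max}(N)\le N^{CK/\sigma^2}.
\end{equation}
Lifetimes that grow as a power of the size, owing to rare global fluctuations,
are known for absorbing-state models as temporal Griffiths phases
\cite{vazquez}. Equation (\ref{main}) is a law of this kind for linearly stable
oscillator networks. We have not determined the best constants in it. Our tree
also contains one-way links, so it remains open whether fully undirected
networks can be as slow.

In conclusion, under condition (\ref{weak}) the sign of the transverse Lyapunov
exponent decides global synchronization in every finite network, including the
critical case. The moment Lyapunov function decides how well synchronization
resists detuning and independent noise. Local and global analyses disagree about
the time required. At a fixed negative exponent, this time can be exponential in
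$N$. With a symmetric stability matrix it is at most polynomial, and when the
coupling dominates, the worst-case degree is of the order of the ratio between
the coupling and the common noise.

\end{document}
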